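\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ol}{\overline}

\begin{document}

\title{Orbit pavings and positivity in Peterson and Springer Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An affine paving of a projective variety determines a basis of its equivariant cohomology, dual to the closures of the cells. We show that the structure constants of this basis are positive whenever each cell is an orbit of a unipotent group acting on its closure. The group may change from cell to cell, and need not act on the whole variety. This one statement contains both Graham's positivity theorem for flag varieties and the positivity of Peterson Schubert calculus in every Lie type. We use it to obtain a positive Schubert calculus on all two-row Springer fibers of types A, C and D, and on further Springer and Spaltenstein varieties attached to abelian nilradicals. For two-row Springer fibers of type A we give a manifestly positive combinatorial rule for all equivariant structure constants.
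\end{abstract}

\section{Introduction}\label{se:intro}

Let $G$ be a connected complex reductive group, $B$ a Borel subgroup and $T\subseteq B$ a maximal torus. The equivariant cohomology of $G/B$ has a basis of Schubert classes, dual to the closures of the $B$-orbits. Graham \cite{Gr} proved that its structure constants are polynomials in the positive roots with nonnegative coefficients. His theorem applies to any projective variety on which a connected solvable group acts, provided its unipotent radical has finitely many orbits.

The Peterson variety $Y\subseteq G/B$ is stable under a one-dimensional torus $S\subseteq T$, on which all simple roots restrict to the same character $t$. Harada and Tymoczko \cite{HT} constructed a basis of $H_S^*(Y)$ in type A and found a positive Monk rule. Goldin and Gorbutt \cite{GG} then gave a positive formula for every product. Goldin, Mihalcea and Singh \cite{GMS} proved positivity in all types, and further formulas appear in \cite{GS,Gui}. Graham's theorem does not cover $Y$, since the centralizer of the regular nilpotent element generally has infinitely many orbits on it \cite{Ba}. The proof in \cite{GMS} rests instead on a special feature of $Y$: each class dual to a cell closure is a multiple of a restricted Schubert class.

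It is natural to ask which other subvarieties of $G/B$ have a positive calculus. Harada and Tymoczko \cite{HT2} proposed Springer fibers as a test case. Module bases for their equivariant cohomology were constructed by Dewitt and Harada \cite{DH} for Jordan type $(n-2,2)$, and by Precup and Richmond \cite{PR} in type A. Horiguchi \cite{Ho} gave a presentation of the ring for two rows. We know of no earlier equivariant positivity theorem for two-row Springer fibers.

Our starting point is that Graham's argument needs no group acting on the whole variety. One group for each cell closure is enough. We call a paving with this property an \emph{orbit paving}.

\medskip
\noindent\textbf{Theorems \ref{thm:main} and \ref{thm:springer}, Corollary \ref{cor:peterson}.}
\emph{The basis dual to an orbit paving has positive structure constants. Flag varieties, Peterson varieties of all types, and the Springer fibers of all two-row nilpotent elements of $\mathfrak{sl}_n$, $\mathfrak{sp}_{2n}$ and $\mathfrak{so}_{2n}$ have orbit pavings.}
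\medskip

The same argument determines the cones of effective cycles of these varieties in every dimension. For two rows in type A, Theorem~\ref{thm:rule} computes every equivariant structure constant without cancellation, as \cite{GG} does for the Peterson variety. We do not decide whether Springer fibers of arbitrary Jordan type have a positive calculus, and our explicit rule is confined to type A.

Several ingredients are known. The degeneration in Lemma~\ref{le:graham} is Graham's, following Hirschowitz \cite{Hi} and Kumar and Nori \cite{KN}. B\u{a}libanu \cite{Ba} described the Peterson cells as orbits of centralizers in Levi subgroups. The two-row cell closures of type A were identified with towers of $\IP^1$-bundles by Stroppel and Webster \cite{SW}, extending work of Fung \cite{Fu}, and Russell \cite{Ru} described the ordinary homology by diagrams. The lattice model that we use appears in \cite{CK}. Our computation on towers is related to the Bott--Samelson formulas of Willems \cite{Wi} and of Berenstein and Richmond \cite{BR}.

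Section~\ref{se:positivity} contains the statements and examples, and Section~\ref{se:background} fixes conventions. The positivity theorems are proved in Section~\ref{se:proofs}, and the combinatorial rule in Section~\ref{se:rule}.

\section{Positivity Theorems}\label{se:positivity}

Let $X$ be a complex projective variety, possibly reducible, with an action of a torus $T'$, possibly trivial. An \emph{affine paving} is a partition of $X$ into $T'$-stable locally closed cells $C_1,\dots,C_m$, each isomorphic to an affine space, such that every union $C_1\cup\dots\cup C_i$ is closed. Let $q_1,\dots,q_m$ be the basis of $H_{T'}^*(X)$ dual to the classes $[\ol{C_i}]$, and write
\begin{equation}\label{eq:constants}
q_i\,q_j=\sum_k b_{i,j}^k\,q_k .
\end{equation}

\begin{defi}
The paving is an \emph{orbit paving} if for each $i$ the action of $T'$ on $\ol{C_i}$ extends to an action of a group $U_i\rtimes T'$, where $U_i$ is unipotent and $C_i$ is a $U_i$-orbit. We write $\Gamma$ for the set of weights of $T'$ on the Lie algebras of the $U_i$, and $\IN[\Gamma]$ for the polynomials in these weights with nonnegative integer coefficients.
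\end{defi}

No compatibility among the groups $U_i$ is required. In particular, $U_i$ may have infinitely many orbits on $\ol{C_i}$, and $\ol{C_i}$ need not be a union of cells.

\begin{thm}\label{thm:main}
Let $X$ have an orbit paving.
\begin{enumerate}
\item[(a)] The class of each irreducible $T'$-stable subvariety of $X$ is a combination of the classes $[\ol{C_i}]$ with coefficients in $\IN[\Gamma]$.
\item[(b)] Every structure constant $b_{i,j}^k$ lies in $\IN[\Gamma]$. In particular, the structure constants of $H^*(X)$ are nonnegative integers.
\item[(c)] In each dimension, the cone of effective classes in $H_*(X)$ is the simplicial cone spanned by the cell closures.
\end{enumerate}
\end{thm}

For $G/B$ one takes every $U_i$ to be the unipotent radical of $B$, and (b) is Graham's theorem. Part (c) shows that the hypothesis is a real restriction. For example, the permutohedral surface has six extremal curves and Picard rank four, so it has no orbit paving.

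\begin{coro}\label{cor:peterson}
In every Lie type, the Peterson cells form an orbit paving of $Y$ for the torus $S$, and $\Gamma$ consists of positive multiples of $t$.
\end{coro}

This recovers the positivity theorem of \cite{GMS} with no reference to Schubert classes. Our new examples come from the following construction. Let $P\supseteq B$ be a parabolic subgroup whose unipotent radical $A$ is abelian. Let $L\supseteq T$ be its Levi factor, and let $Q$ be any parabolic subgroup. Lie algebras are denoted by the corresponding German letters.

\begin{thm}\label{thm:linear}
For $1\le i\le r$, let $H_i$ be a $Q$-stable subspace of a finite-dimensional $G$-module, and let $v_i$ be a vector of that module with $y^2v_i=0$ for all $y\in\mathfrak a$. Suppose that
$$
X=\{gQ\in G/Q:\ v_i\in gH_i\text{ for all } i\}
$$
meets only finitely many $A$-orbits. Then its nonempty intersections with these orbits form an orbit paving, for any subtorus $T'\subseteq T$ preserving each subspace $\IC v_i$. The elements of $\Gamma$ are restrictions of roots of $\mathfrak a$.
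\end{thm}

For $N\in\mathfrak g$ and a $Q$-stable subspace $H\subseteq\mathfrak q$, put
$$
X(N,H)=\{gQ:\ N\in \Ad(g)H\}.
$$
The choice $Q=B$, $H=\mathfrak b$ gives the Springer fiber $\mathcal B_N$. Taking $H$ to be $\mathfrak q$ or its nilradical gives the two kinds of Spaltenstein variety.

\begin{thm}\label{thm:springer}
Let $N\in\mathfrak p$ have regular nilpotent image in $\mathfrak l$. Then every $X(N,H)$ has an orbit paving. Moreover:
\begin{enumerate}
\item[(a)] Every nilpotent element of $\mathfrak{sl}_n$, $\mathfrak{sp}_{2n}$ or $\mathfrak{so}_{2n}$ with two Jordan blocks is conjugate to such an $N$.
\item[(b)] If $N$ is a sum of nonzero root vectors, one for each simple root of $L$, then the paving is an orbit paving for the largest subtorus of $T$ preserving $\IC N$. The equivariant structure constants are nonnegative integral polynomials in the positive roots. For $S$, they are nonnegative integer multiples of powers of $t$.
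\end{enumerate}
In addition, the Springer fibers of Jordan type $(2,2,1^{n-4})$ in $\mathfrak{sl}_n$ have orbit pavings.
\end{thm}

Part (b) covers all two-row elements of type A and the Jordan type $(n,n)$ in types C and D. It also covers the types $(2n-1,1,1)$ and $(2n-3,1,1,1)$ in the orthogonal algebras, the orbit $D_5$ in $E_6$, and the orbit $E_6$ in $E_7$.

\begin{example}
Let $M$ be a finite-dimensional module over a $\IC$-algebra. Suppose it has a submodule $M'$ such that $M'$ and $M/M'$ each have finitely many submodules. Take $G=Gl(M)$, let $P$ be the stabilizer of $M'$, let the $v_i$ span the image of the algebra in $\mathfrak p$, and let $H_i=\mathfrak q$. The $A$-orbit of a flag is determined by the filtrations it induces on $M'$ and $M/M'$. Hence Theorem~\ref{thm:linear} applies to every variety of submodules, or of flags of submodules, of $M$.
\end{example}

We turn to the explicit rule. Let $n=a+b$, and let $\IC^n$ have the ordered basis $e_1,\dots,e_a,f_1,\dots,f_b$. Define $Ne_i=e_{i-1}$ and $Nf_j=f_{j-1}$, where $e_0=f_0=0$. Let $T'=(\IC^*)^2$, with basic characters $\tau$ and $\hbar$, act on $e_i$ with weight $\tau+(a-i)\hbar$ and on $f_j$ with weight $(1-j)\hbar$. Thus the simple root $\alpha_a$ restricts to $\tau$, and the other simple roots restrict to $\hbar$. Setting $\tau=\hbar=t$ recovers $S$. Put
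$$
r_d=\tau+(a+d-1)\hbar .
$$
The cells $C_w$ and the fixed points of $\mathcal B_N$ are indexed by the words $w$ with $a$ letters $e$ and $b$ letters $f$.

The \emph{spine} is a bi-infinite path with one vertex of each \emph{depth} $d\in\IZ$. We consider trees obtained by attaching finitely many \emph{free} vertices to the spine. Every vertex has a parent of depth one less, and parents of spine vertices lie on the spine. A \emph{walk} is a walk of length $n$ from the spine vertex of depth $0$ to the spine vertex of depth $b-a$. Its word records $e$ for a step to the parent and $f$ for a step to a child.

\begin{defi}
A \emph{diagram} is such a tree together with an ordered list of walks that between them visit every free vertex. A \emph{cup at $v$} is a segment of one of the walks that starts with a step from the parent of $v$ to $v$, and ends at the first return to that parent. It is \emph{bad} if $v$ lies on the spine or if there is another cup at $v$. A diagram with no bad cup is \emph{terminal}.
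\end{defi}

A step to a child that starts no cup must end on the spine. A terminal diagram is therefore determined by its list of words: each cup has a free vertex of its own.

To \emph{fold} a diagram $\cD$ at a free vertex $u$, identify $u$ with its grandparent. The descendants of $u$ lose two units of depth, and the walks are carried along. Call the result $F_u\cD$.

Now suppose $\cD$ is not terminal. Choose, by any fixed convention, a bad cup whose vertex $v$ is as deep as possible. Let $p$ be the parent of $v$, and let $d$ be the depth of $p$. The cups nested inside the chosen one are not bad. So the vertices below $v$ that it visits are free, and are visited nowhere else. Give $p$ a new free child $v'$, move those vertices from below $v$ to below $v'$, and send the chosen cup through $v'$. Call this diagram $\cD'$. The \emph{moves} from $\cD$, with their weights, are:
\begin{center}
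\begin{tabular}{|l|c|}
\hline
result & weight\\ \hline
$\cD'$ & $r_d$\\
$F_{v'}\cD'$ & $1$\\
$F_{v}\cD'$, if $v$ is free & $1$\\
$F_{u}\cD'$, for each free $u$ that is $p$ or an ancestor of $p$ & $2$\\ \hline
\end{tabular}
\end{center}
A \emph{reduction} of $\cD$ is a sequence of moves ending at a terminal diagram. Its weight is the product of the weights of its moves. A cup contains a letter $e$, so at most $a-1$ letters $e$ precede it. Hence $d\ge 1-a$, and every weight lies in $\IN[\tau,\hbar]$.

\begin{thm}\label{thm:rule}
Every diagram has finitely many reductions. Let $w,w_1,w_2$ be words.
\begin{enumerate}
\item[(a)] Take the terminal diagram with the single word $w$, and list its walk twice. Then $b_{w_1,w_2}^w$ is the total weight of the reductions of this diagram that end with the words $(w_1,w_2)$.
\item[(b)] Take the diagram with no free vertices and a single walk, with word $w$. Then the restriction $q_{w_1}|_w$ is the total weight of its reductions that end with the word $w_1$.
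\end{enumerate}
\end{thm}

\begin{example}
Let $a=b=2$ and $w=ffee$. The starting diagram in (a) has a free vertex $p$ of depth $1$ with a free child $v$, and both walks pass through both vertices. The four moves lead to $\cD'$, $F_{v'}\cD'$, $F_v\cD'$ and $F_p\cD'$. The last is terminal with words $(efef,efef)$, and no other reduction ends there. Thus
$$b_{efef,\,efef}^{ffee}=2.$$
Two reductions end with the words $(efef,ffee)$. Their weights are $r_1$ and $r_{-1}$, so
$$b_{efef,\,ffee}^{ffee}=2\tau+2\hbar.$$
\end{example}

\section{Background and Notation}\label{se:background}

\subsection{Equivariant homology}

Varieties carry their reduced structure, and coefficients are integral. An irreducible $T'$-stable subvariety $V$ of a projective variety $X$ has a class $[V]$ in the equivariant Borel--Moore homology $H_*^{T'}(X)$. Under an equivariant morphism, $[V]$ pushes forward to a nonnegative integer multiple of the class of its image. If $\varphi$ is a nonzero rational function on $V$ with $\varphi(sx)=\chi(s)\varphi(x)$ for all $s\in T'$, then
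\begin{equation}\label{eq:div}
[\operatorname{div}\varphi]=\chi\,[V].
\end{equation}
This fixes our sign convention: the origin in a line of weight $\chi$ has class $\chi$.

Suppose $X$ has an affine paving. Then the classes $[\ol{C_i}]$ form a basis of $H^{T'}_*(X)$ over $H_{T'}^*(pt)$, and $H^*_{T'}(X)$ is the dual module \cite[Section 2]{Gr}. The products $C_i\times C_j$, in lexicographic order, pave $X\times X$, and the dual basis consists of the classes $q_i\times q_j$. The cup product is pullback along the diagonal $\delta$, so \eqref{eq:constants} is equivalent to
\begin{equation}\label{eq:diagonal}
\delta_*[\ol{C_k}]=\sum_{i,j}b_{i,j}^k\,[\ol{C_i}\times\ol{C_j}].
\end{equation}

\subsection{Orbits of a unipotent radical}\label{sse:orbits}

Let $\gamma$ be a central cocharacter of $L$ with positive weights on $\mathfrak a$. The group $P$ has finitely many orbits on $G/Q$. In each of them, the $\gamma$-fixed points form a flag variety of $L$. The map $x\mapsto\lim_{s\to0}\gamma(s)x$ is a morphism from the $P$-orbit onto that flag variety, and its fibers are the $A$-orbits. In particular, each $A$-orbit is closed in its $P$-orbit.

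We also use two standard facts. An orbit of a unipotent group is an affine space, and it is closed when the ambient variety is affine. A regular nilpotent element of a reductive Lie algebra lies in exactly one parabolic subalgebra of each conjugacy class.

\section{Proof of main theorems and lemmas}\label{se:proofs}

The first lemma is from \cite[Section 3]{Gr}. We include its short proof.

\begin{lemm}\label{le:graham}
Let $U\rtimes T'$ act on a projective variety $Z$, with $U$ unipotent, and let $V\subseteq Z$ be an irreducible $T'$-stable subvariety. Then $[V]=\sum_j c_j[V_j]$, where the $V_j$ are irreducible and stable under $U\rtimes T'$, and each $c_j$ is a nonnegative integral polynomial in the weights of $\operatorname{Lie}U$.
\end{lemm}

\begin{proof}
Refining a central series gives a chain of $T'$-stable normal subgroups of $U$ with one-dimensional quotients. It suffices to pass from one term $U'$ of the chain to the next term $U''$. So assume that $V$ is stable under $U'\rtimes T'$.

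Choose a weight vector $y\in\operatorname{Lie}U''\setminus\operatorname{Lie}U'$, of weight $\chi$. Let $\widetilde V\subseteq\IP^1\times Z$ be the closure of
$$\{(s,\exp(sy)x):\ s\in\IC,\ x\in V\}.$$
Let $T'$ act on $\IP^1$ by $\chi$, and let $U''$ act on it by translations through $U''/U'$. Since $U'$ is normal and preserves $V$, the variety $\widetilde V$ is stable under $U''\rtimes T'$.

The function $s$ on $\widetilde V$ has zero divisor $\{0\}\times V$ and an effective polar divisor $E$, supported over $\infty$. By \eqref{eq:div},
$$
[\{0\}\times V]=[E]+\chi\,[\widetilde V].
$$
The connected group $U''\rtimes T'$ fixes $\infty$, so it preserves every component of $E$. Pushing forward to $Z$ completes the step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $X_i=C_1\cup\dots\cup C_i$. We prove (a) for a subvariety $V$ by induction on the least $i$ with $V\subseteq X_i$. The set $V\cap C_i$ is nonempty and open in $V$, so $V\subseteq\ol{C_i}$.

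Apply Lemma~\ref{le:graham} to the action of $U_i\rtimes T'$ on $\ol{C_i}$. This writes $[V]$ as an $\IN[\Gamma]$-combination of classes of $(U_i\rtimes T')$-stable subvarieties $V_j\subseteq\ol{C_i}$. If $V_j$ meets the orbit $C_i$, then $V_j=\ol{C_i}$. Otherwise $V_j\subseteq X_{i-1}$, and the inductive hypothesis applies to it. This proves (a).

The cell $C_i\times C_j$ is an orbit of $U_i\times U_j$, which acts on its closure. So $X\times X$ has an orbit paving with the same set $\Gamma$. Applying (a) to $\delta(\ol{C_k})$ and comparing with \eqref{eq:diagonal} gives (b).

An orbit paving remains one when $T'$ is replaced by the trivial torus. Then (a) applies to every irreducible subvariety, which gives (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:peterson}]
Let $N$ be a sum of nonzero root vectors, one for each simple root, and let $H$ be the sum of $\mathfrak b$ and the negative simple root spaces. Then $Y=\{gB: N\in\Ad(g)H\}$.

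For a set $J$ of simple roots, let $U_J\subseteq B$ be the maximal unipotent subgroup of the corresponding Levi subgroup, and let $w_J$ be the longest element of its Weyl group. The variety $Y$ is paved by the cells $C_J=Y\cap U_Jw_JB/B\cong\IC^{|J|}$; see \cite{Ba,GMS}.

Write $N=N_J+N'$, where $N_J$ collects the root vectors for $J$. Then $N'$ lies in the nilradical $\mathfrak n^J$ of the standard parabolic subalgebra attached to $J$. Let $Z_J$ be the centralizer of $N_J$ in $U_J$. It has dimension $|J|$, and $S$ normalizes it with weights that are positive multiples of $t$. For $u\in Z_J$ we have
$$
\Ad(u^{-1})N\in N_J+\mathfrak n^J\subseteq\Ad(w_J)H .
$$
So $Z_Jw_JB/B\subseteq C_J$. The group $U_J$ acts freely on the affine space $U_Jw_JB/B$. Hence this orbit is closed there and has dimension $|J|$, and so it equals $C_J$. Finally, $Z_J$ acts on $G/B$ and preserves the closure of each of its orbits.
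\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $x=gQ\in X$, and put
$$
\mathfrak z=\{y\in\mathfrak a:\ yv_i\in gH_i\text{ for all }i\}.
$$
For $y\in\mathfrak a$ we have $\exp(-y)v_i=v_i-yv_i$. Since $v_i\in gH_i$, the point $\exp(y)x$ lies in $X$ exactly when $y\in\mathfrak z$. As $\mathfrak a$ is abelian, $Z=\exp\mathfrak z$ is a subgroup of $A$. Thus
$$C=X\cap Ax=Zx$$
is an orbit of $Z$. It is an affine space, and $Z$ acts on its closure. Also, $Z$ is the full stabilizer of $C$ in $A$, since any element of that stabilizer carries $x$ into $X$.

The torus $T'$ preserves $X$ and normalizes $A$. The connected set $T'x$ is covered by finitely many $A$-orbits, which are disjoint and closed in $Px$. So it lies in $Ax$. It follows that $T'$ preserves $C$, and hence normalizes $Z$. Its weights on $\mathfrak z$ are restrictions of roots of $\mathfrak a$.

Order the cells by weakly increasing dimension of the $P$-orbits that contain them. Each cell is closed in its $P$-orbit, so its boundary lies in $P$-orbits of smaller dimension. The initial unions of cells are therefore closed.
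\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:springer}]
For $y\in\mathfrak a$ we have $[y,N]\in\mathfrak a$, and so $[y,[y,N]]=0$. Let $N_L$ be the image of $N$ in $\mathfrak l$, so that $N_L=\lim_{s\to0}\Ad(\gamma(s))N$.

If $x\in X(N,H)$, then $N$ lies in the parabolic subalgebra of $x$, because $H\subseteq\mathfrak q$. Passing to the limit, $N_L$ lies in the parabolic subalgebra of $x_0=\lim_{s\to0}\gamma(s)x$. Since $N_L$ is regular nilpotent in $\mathfrak l$, each component of $(G/Q)^\gamma$ contains only one such point $x_0$. By Section~\ref{sse:orbits}, $X(N,H)$ meets finitely many $A$-orbits, and Theorem~\ref{thm:linear} applies. Together with Theorem~\ref{thm:main}, this also gives (b), since $S$ preserves $\IC N$ in that case.

We prove (a). In $\mathfrak{sl}_n$, take $P$ to be the stabilizer of one Jordan block. In $\mathfrak{sp}_{2n}$ and $\mathfrak{so}_{2n}$, the stabilizer of an isotropic subspace of dimension $n$ has abelian unipotent radical and Levi factor $Gl(n,\IC)$. It therefore suffices to find such a subspace that is $N$-stable and cyclic.

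Let the blocks have sizes $a\ge b$. By the normal form for nilpotent elements \cite[Chapter 5]{CM}, there are two cases. In the first, $a=b$ and the blocks can be chosen isotropic, so either block will do. In the second, the blocks are nondegenerate and mutually orthogonal. They then have generators $u$ and $u'$ such that $\langle N^ku,u\rangle\ne0$ exactly when $k=a-1$, and $\langle N^ku',u'\rangle\neq0$ exactly when $k=b-1$. Put
$$v=N^{(a-b)/2}u+cu'.$$
Then
$$
\langle N^kv,v\rangle=\pm\langle N^{k+a-b}u,u\rangle+c^2\langle N^ku',u'\rangle .
$$
This vanishes for $k\ne b-1$, and we choose $c$ so that it vanishes for $k=b-1$ as well. The cyclic subspace generated by $v$ is then isotropic, and has dimension $(a+b)/2=n$.

Finally, let $N\in\mathfrak{sl}_n$ have type $(2,2,1^{n-4})$. Choose the standard basis so that $N$ sends the last two vectors to the first two, in order, and kills the others. Write $I=\operatorname{im}N$ and $K=\ker N$. A flag $V_\bullet$ lies in $\mathcal B_N$ exactly when $NV_i\subseteq V_i\cap I$ for all $i$.

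Each of the chains $(NV_i)$ and $(V_i\cap I)$ contains a unique line of the plane $I$. Call these lines $\ell$ and $\ell'$. On a Schubert cell the dimensions in both chains are constant. So a nonempty intersection of the cell with $\mathcal B_N$ is either the whole cell or its locus $\ell=\ell'$.

The unipotent radical $U$ of $B$ is transitive on the cell. It moves $\ell$ and $\ell'$ by translations, through its actions on $\IC^n/K\cong I$ and on $I$. If the locus $\ell=\ell'$ is proper and nonempty, then neither line is the fixed one. The locus is then an orbit of the subgroup of $U$ on which the two translations agree. In all cases the intersection is an orbit of a unipotent subgroup of $G$.
\end{proof}

\section{Proof of Theorem~\ref{thm:rule}}\label{se:rule}

We attach a smooth projective variety to each diagram. The table of moves will then be the divisor of a single rational function.

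\subsection{Flags as walks}

Let $\cO=\IC[[z]]$ and $\cK=\IC((z))$. In $\cK e\oplus\cK f$, consider the lattices
$$L_0=\cO e\oplus\cO f,\qquad L_n=z^{-a}\cO e\oplus z^{-b}\cO f.$$
Identify $\IC^n$ with $L_n/L_0$ by $e_i=z^{-i}e$ and $f_j=z^{-j}f$. Then $N$ is multiplication by $z$. The action of $T'$ extends to $\cK^2$, with $z$ of weight $\hbar$. A point of $\mathcal B_N$ is a chain of lattices $L_0\subset L_1\subset\dots\subset L_n$ with one-dimensional quotients.

The Bruhat--Tits tree has as its vertices the homothety classes of lattices. Each vertex is uniquely of the form
$$
(d,\phi)=\big[z^d\cO e+\cO(f+\phi e)\big],\qquad d\in\IZ,\quad \phi\in\cK/z^d\cO .
$$
Its neighbors form a projective line. One of them is its \emph{parent} $(d-1,\phi)$. The others are its \emph{children} $(d+1,\phi')$, where $\phi'$ lifts $\phi$. The children are parametrized by the coefficient of $z^d$ in $\phi'$, a coordinate of weight $r_d$. We identify the spine with the vertices $(d,0)$. Thus $[L_0]=(0,0)$ and $[L_n]=(b-a,0)$.

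A walk of length $n$ from $[L_0]$ to $[L_n]$ lifts uniquely to an increasing chain starting at $L_0$, with one-dimensional quotients. The last lattice of this chain is homothetic to $L_n$ and contains $L_0$ with colength $n$, so it equals $L_n$. Hence $\mathcal B_N$ is the set of these walks.

The word of a walk records the jumps of $\dim (V_k\cap\langle e_1,\dots,e_a\rangle)$. So the walks with word $w$ form the cell $C_w$ of Theorem~\ref{thm:springer}. Its fixed point is the walk that stays on the spine.

\subsection{The variety of a diagram}

Let $\cD$ be a diagram with $m$ walks. Let $W_{\cD}$ be the set of maps from its tree to the Bruhat--Tits tree that send edges to edges and fix the spine. Choosing the images of the free vertices in order of depth makes $W_{\cD}$ a tower of $\IP^1$-bundles. Applying a map to the walks gives an equivariant morphism $W_{\cD}\to(\mathcal B_N)^m$. Let $\langle\cD\rangle$ be the pushforward of $[W_{\cD}]$.

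For a free vertex $u$, let $E_u\subset W_{\cD}$ be the locus where $u$ and its grandparent have the same image. It is a smooth irreducible divisor, and
\begin{equation}\label{eq:fold}
E_u=W_{F_u\cD},
\end{equation}
compatibly with the morphisms to $(\mathcal B_N)^m$.

By induction on depth, the complement of the divisors $E_u$ consists of the maps that send children to children. It is an affine space with one coordinate $x_u$ for each free vertex $u$. If the parent of $u$ has depth $d$, then $x_u$ is the coefficient of $z^d$ in the image of $u$, and it has weight $r_d$. For $u$ on the spine we put $x_u=0$.

Suppose $\cD$ is terminal, with words $w_1,\dots,w_m$. Then this affine space maps isomorphically onto $C_{w_1}\times\dots\times C_{w_m}$, since a walk with a given word is specified by choosing one child for each cup. Therefore
\begin{equation}\label{eq:terminal}
\langle\cD\rangle=[\ol{C_{w_1}}\times\dots\times\ol{C_{w_m}}].
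\end{equation}

\subsection{The moves}

\begin{lemm}\label{le:move}
If $\cD$ is not terminal, then in the notation of Section~\ref{se:positivity},
$$
\langle\cD\rangle=r_d\langle\cD'\rangle+\langle F_{v'}\cD'\rangle+\langle F_v\cD'\rangle+2\sum_u\langle F_u\cD'\rangle .
$$
The sum is over the free vertices among $p$ and its ancestors. The term $\langle F_v\cD'\rangle$ is omitted if $v$ lies on the spine.
\end{lemm}

\begin{proof}
Inside $W_{\cD'}$, the locus where $v$ and $v'$ have the same image is the irreducible divisor $W_{\cD}$. The rational function $\varphi=x_{v'}-x_v$ has weight $r_d$. On the open affine space, it cuts out $W_{\cD}$ with multiplicity one. We compute its order along each divisor $E_u$ of $W_{\cD'}$.

\emph{Case 1: $u$ is not $v$, $v'$, $p$ or an ancestor of $p$.} Then $x_v$ and $x_{v'}$ are regular and distinct at a general point of $E_u$. The order is $0$.

\emph{Case 2: $u$ is $v$ or $v'$.} Near a general point of $E_u$, the function $x_u$ is an affine coordinate on the projective line of neighbors of the image of $p$, and $E_u$ is the point at infinity. The other coordinate is regular there. So $\varphi$ has a simple pole.

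\emph{Case 3: $u$ is $p$ or an ancestor of $p$.} Near a general point of $E_u$, the parent of $u$ has an image $(c,\phi_0)$ whose coordinates are regular functions. The substitution $\phi\mapsto z^{-c}(\phi-\phi_0)$ moves this image to $(0,0)$ and leaves $\varphi$ unchanged.

The vertices at distance $j$ from $(0,0)$ form $\IP^1(\cO/z^j)$, with affine coordinate $\phi$. A general point of $E_u$ lies on no other boundary divisor, so the paths that descend through $u$ do not backtrack. Near such a point they lie in the opposite chart, with coordinate
$$\psi=1/\phi=\psi_0+\psi_1z+\cdots.$$
The coefficients of $\psi$ at $u$ and its descendants are part of a system of local coordinates, and $E_u$ is given by $\psi_0=0$.

Let $v$ and $v'$ lie at distance $k+1$ from the parent of $u$, so that $k\ge1$. Their series $\psi$ and $\psi'$ agree modulo $z^k$. Taking the coefficient of $z^k$ in $1/\psi'-1/\psi$ gives
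$$
\varphi=\frac{\psi_k-\psi'_k}{\psi_0^{2}} .
$$
So $\varphi$ has a pole of order two.

Now apply \eqref{eq:div} to $\varphi$, use \eqref{eq:fold}, and push forward to $(\mathcal B_N)^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rule}]
Consider the sum of the depths of all positions of all walks in a diagram. It is bounded below, because every depth is at least $-a$. A move that folds strictly decreases this sum. The move from $\cD$ to $\cD'$ preserves it and adds a free vertex, and a diagram with $m$ walks has at most $mn$ free vertices. So there are finitely many sequences of moves, and each maximal one is a reduction.

By Lemma~\ref{le:move} and \eqref{eq:terminal}, the coefficient of $[\ol{C_{w_1}}\times\dots\times\ol{C_{w_m}}]$ in $\langle\cD\rangle$ is the total weight of the reductions of $\cD$ that end with those words.

For the diagram in (a), we have $\langle\cD\rangle=\delta_*[\ol{C_w}]$, and \eqref{eq:diagonal} identifies this coefficient with $b_{w_1,w_2}^w$. For the diagram in (b), $\langle\cD\rangle$ is the class of the fixed point $w$. The coefficient of $[\ol{C_{w_1}}]$ in that class is $q_{w_1}|_w$, by the definition of the dual basis.
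\end{proof}

\end{document}
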